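\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{introMain}{Theorem~\ref{thm:elliptic}}
\newtheorem*{introCover}{Theorem~\ref{thm:cover}}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
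\newcommand{\n}{\mathfrak{n}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\sH}{\mathsf{H}}
\renewcommand{\sl}{\mathfrak{sl}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\HB}{H_{\mathrm{BRST}}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\gys}{\mathrm{gys}}
\newcommand{\sgn}{\mathrm{sgn}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}

\title[Graded Isomorphisms Between Argyres-Douglas and Yang-Mills VOAs]{Graded Isomorphisms Between Argyres-Douglas and Yang-Mills Vertex Operator Superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $n=2,3,4,6$ and $N$ coprime to $n$, conformally gauging certain Argyres-Douglas theories gives a 4d $\mathcal{N}=2$ theory $\T_{(n,N)}$. Up to a change of variables, its Schur index is that of $\mathcal{N}=4$ Yang-Mills theory for $\SU(N)$. We prove, for all such $n$ and $N$, that this identity comes from a graded vector-space isomorphism between the two vertex operator superalgebras, which even preserves the cohomological degree. This solves a problem of Adamovi\'c and M\"oller.

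More generally, we show that inside a BRST reduction, affine vertex operator algebras at boundary admissible levels can be traded for a $\beta\gamma$-system built from a cyclic cover of the projective line.

For the proof, we realise BRST reductions as intersection cohomology of configuration spaces. The two sides then arise by expanding one generic local system around two Galois conjugate values of its parameter.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The 4d/2d-correspondence \cite{BLLPRR15} attaches a vertex operator superalgebra $\V(\T)$ to a 4d $\mathcal{N}=2$ superconformal field theory $\T$. The Schur index of $\T$ only sees the supercharacter of $\V(\T)$, in which even and odd vectors cancel. We show that a family of identities between Schur indices holds before this cancellation.

\medskip

\noindent\emph{Background.} Let $\g$ be a simple Lie algebra with dual Coxeter number $h^\vee$ and lacing number $r^\vee$. For $p\geq2$ coprime to $h^\vee r^\vee$, the level $k=-h^\vee+h^\vee/p$ is boundary admissible. When $\g$ is simply laced, $L_k(\g)$ is the vertex operator algebra of the Argyres-Douglas theory $D_p(\g)$ \cite{SXY17}.

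Gauging a symmetry corresponds to the relative BRST reduction $\HB$, which is defined at level $-2h^\vee$. A tensor product of algebras $L_{k_s}(\g)$ with $k_s=-h^\vee+h^\vee/p_s$ has this level exactly if
\begin{equation}\label{eq:four}
(p_1,\ldots,p_r)=(2,2,2,2),\ (3,3,3),\ (2,4,4)\ \text{or}\ (2,3,6).
\end{equation}
We label these cases by $n=\lcm(p_s)=2,3,4,6$. Following \cite{BLLPRR15}, we put
\[
\V(\T_{(n,\g)})\coloneqq\HB\bigl(L_{k_1}(\g)\otimes\cdots\otimes L_{k_r}(\g)\bigr),\qquad
\V(\T_\g)\coloneqq\HB\bigl(\cS(\C^2\otimes\g)\bigr),
\]
where $\cS$ denotes the $\beta\gamma$-system. For $\g=\sl_N$ these belong to the theory $\T_{(n,N)}$ of \cite{BN22,KLS21} and to $\mathcal{N}=4$ Yang-Mills theory for $\SU(N)$. Both are graded by $L_0$ and by cohomological degree, which determines the parity. The second is also graded by the operator $h_0$ with eigenvalues $\pm1$ on $\C^2$.

\medskip

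\noindent\emph{Motivation.} Buican and Nishinaka \cite{BN22} and Kang, Lawrie and Song \cite{KLS21} found that the Schur index of $\T_{(n,N)}$ is a specialisation of the $\mathcal{N}=4$ index. Adamovi\'c and M\"oller asked whether there is a graded vector-space isomorphism behind this \cite[Problem~5.3]{AM25}.

So far, such an isomorphism was available only for $(n,N)=(3,2)$. It was built in \cite{BN22} between the small $\mathcal{N}=4$ algebra at $c=-9$ and the doublet $\mathcal{A}^{(6)}$. Even this case relies on the identification of $\V(\T_{(3,2)})$ with the doublet, which is proposed in \cite{BN16} and treated as an expectation in \cite{Yos26}.

Many further identities, with the corresponding isomorphisms, are known for affine and $W$-algebras \cite{AM25,Jia26}. Those algebras are purely even, so an index identity is already an equality of dimensions. For BRST reductions the index is only an Euler characteristic, and the individual cohomology groups have to be compared. Our main result does this.

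\begin{introMain}
Let $n\in\{2,3,4,6\}$ be coprime to $h^\vee r^\vee$. There is a vector-space isomorphism $\V(\T_\g)\overset{\sim}{\longrightarrow}\V(\T_{(n,\g)})$ that preserves the cohomological degree and sends vectors of $L_0$-weight $k$ and $h_0$-weight $f$ to vectors of $L_0$-weight $nk+(n/2-1)f$.
\end{introMain}

For $\g=\sl_N$ this answers the question for all $n$ and $N$. We prove that the graded dimensions agree; we do not single out a preferred isomorphism.

\medskip

\noindent\emph{Cyclic Covers.} The list \eqref{eq:four} is also the list of cyclic covers of $\PP^1$ by elliptic curves. This explains the theorem: the space $\C^2$ on the Yang-Mills side is the first cohomology of the cover.

In general, let $p_1,\ldots,p_r\geq2$ be coprime to $h^\vee r^\vee$, and put $n=\lcm(p_s)$. Let $X\to\PP^1$ be the cyclic cover of degree $n$ with local monodromies $\exp(-2\pi ir^\vee k_s)$. For a $\hat\g$-module $M$, let $M^{(n)}$ be its pull-back along $t\mapsto t^n$.

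\begin{introCover}
Let $M$ be a tensor product of irreducible highest-weight modules of integer levels with finite-dimensional top spaces, such that $L_{k_1}(\g)\otimes\cdots\otimes L_{k_r}(\g)\otimes M$ has level $-2h^\vee$. With the gradings of Section~\ref{sec:curves}, there are graded vector-space isomorphisms
\[
\HB^j\bigl(L_{k_1}(\g)\otimes\cdots\otimes L_{k_r}(\g)\otimes M\bigr)\cong\HB^j\bigl(\cS(H^1(X)\otimes\g)\otimes M^{(n)}\bigr),\qquad j\in\Z.
\]
\end{introCover}

The case of genus zero gives a second family of isomorphisms, which involves conformal SQCD; see Corollary~\ref{cor:sqcd}.

\medskip

\noindent\emph{Intersection Cohomology.} The proof has two steps. First, in Theorem~\ref{thm:line}, we identify the BRST cohomology of a tensor product of irreducible modules with the intersection cohomology of a rank-one local system on a configuration space of $\PP^1$. The local system depends on a transcendental parameter $q$, and the BRST complex appears when we expand around $q=1$.

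Second, we apply the field automorphism $q\mapsto e^{\pm2\pi i/n}q$. It does not change any dimension, but it moves the expansion to the configuration space of $X$. There the affine vertex operator algebras drop out, and $H^1(X)$ produces the $\beta\gamma$-system.

The local system and its relation to Lie algebra homology are due to Schechtman and Varchenko \cite{SV91}. The quivers of Section~\ref{sec:arr} are those of Khoroshkin and Varchenko \cite{KV06}, who used them to compute intersection cohomology for central hyperplane arrangements. Theorem~\ref{thm:line} is an affine Lie algebra counterpart of the description of the semi-infinite cohomology of small quantum groups by Bezrukavnikov, Finkelberg and Schechtman \cite{BFS98}.

We need a version of the result of \cite{KV06} for projective varieties with odd cohomology (Theorem~\ref{thm:lin}). It is in the spirit of the linearisation theorems in \cite{GL91,ESV92}. We prove it with weights, an idea taken from \cite{BB93}.

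\subsection*{Notation}

Lie algebras and varieties are defined over $\C$. If a finite group with a character $\chi$ acts on $V$, then $V^\chi$ is the $\chi$-isotypic part. Intersection complexes are normalised to be perverse.

\section{Vertex Operator Algebras and Their BRST Reductions}

\subsection{Affine Lie Algebras}

Let $\hat\g=\n_-\oplus\hat\h\oplus\n_+$ be the affine Kac-Moody algebra of $\g$, with simple roots $\alpha_i$, $i\in I$, and null root $\delta$. For $\alpha$ in the root lattice, $\deg\alpha$ is the coefficient of $\alpha_0$. Let $\h$, $R_+$ and $\rho$ be the Cartan subalgebra, positive roots and Weyl vector of $\g$. We write $\bar\lambda$ for the restriction of a weight $\lambda$ to $\h$.

Levels have their usual meaning, but we scale the invariant form so that short real roots have squared length $2$. Then
\[
(\alpha_i,\alpha_j)\in\Z,\qquad(\alpha_i,\alpha_i)\in2\Z,\qquad(\Lambda_0,\alpha_i)=r^\vee\delta_{i0}.
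\]
The irreducible highest-weight module $L(\lambda)$ is graded by giving degree $\deg\beta$ to the weight $\lambda-\beta$.

For $k=-h^\vee+h^\vee/p$ with $(p,h^\vee r^\vee)=1$, the character of $L_k(\g)=L(k\Lambda_0)$ is \cite{KW17}
\begin{equation}\label{eq:KW}
e^{-k\Lambda_0}\ch L_k(\g)=\prod_{\alpha>0,\ p\nmid\deg\alpha}(1-e^{-\alpha})^{-\mult\alpha}.
\end{equation}

\subsection{BRST Reduction}

The ghosts $b(x)$, $c(x)$ for $x\in\g[t^{\pm1}]$ satisfy $[b(x),c(y)]=(x,y)$ and have cohomological degrees $-1$ and $1$. Their vacuum is killed by $b(\g[t])$ and $c(t\g[t])$.

Let $M$ be a smooth module of level $-2h^\vee$. The tensor product of $M$ with the ghost Fock space carries the BRST differential $Q$ \cite{FGZ86}. Let $C(M)$ be the subcomplex of $\g$-invariant vectors killed by $b(\g)$, and let $\HB(M)$ be its cohomology. Let $C_\h(M)$ be the subcomplex of $\h$-invariant vectors killed by $b(\h)$.

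All our complexes have a further grading that is preserved by $Q$ and by the zero modes. We call it the degree and denote it by $\Delta$.

\begin{lem}\label{lem:cartan}
Suppose that the BRST complex of $M$ is finite-dimensional in each degree. Then $H(C_\h(M))_\Delta\cong H^*(\mathcal{B})\otimes\HB(M)_\Delta$ as cohomologically graded spaces, where $\mathcal{B}$ is the flag variety of $\g$.
\end{lem}

\begin{proof}
We have $C_\h(M)=(\Lambda(\g/\h)^*\otimes C')^\h$, where $C'$ is the joint kernel of $b(\g)$. Filtering by the cohomological degree of $C'$ gives the Hochschild-Serre spectral sequence, with
\[
E_1=H(\g,\h;C')=H^*(\mathcal{B})\otimes C(M).
\]
The operators $[Q,c(h)]$ for $h\in\h$ commute with $Q$ and preserve $C_\h(M)$. Their leading terms are the Chern classes that generate $H^*(\mathcal{B})$. Choose homogeneous polynomials in them that lift a basis of $H^*(\mathcal{B})$. This defines a filtered chain map $H^*(\mathcal{B})\otimes C(M)\to C_\h(M)$, which is an isomorphism on $E_1$.
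\end{proof}

\subsection{Free Fields from Curves}\label{sec:curves}

Let $X$ be a smooth connected projective curve of genus $g$ with a faithful action of $\mu_n$ such that $X/\mu_n=\PP^1$. We allow $n=1$. Let $\sH_d\subseteq H^*(X)$ be the subspace on which $\zeta\in\mu_n$ acts as $\zeta^d$. Then $\sH_0$ is spanned by $1$ and the class $\omega$ of a point, and Poincar\'e duality pairs $\sH_d$ with $\sH_{-d}$.

The $\beta\gamma$-system $\cS_X\coloneqq\cS(H^1(X)\otimes\g)$ has level $-2gh^\vee$. For $\xi\in\sH_d$ with $0<d<n$, we give the mode $(\xi\otimes x)_{-i-1/2}$ the degree $d+ni$.

If $M$ is a graded module of level $\ell$, then $M^{(n)}$ is the same graded space with $xt^i$ acting as $xt^{ni}$. It has level $n\ell$. If
\begin{equation}\label{eq:level}
n\ell=(2g-2)h^\vee,
\end{equation}
we can form the BRST complex of $\cS_X\otimes M^{(n)}$. In it, we give $b(xt^i)$ and $c(xt^i)$ the degree $-ni$. For $n=1$ this is the usual complex with its usual grading.

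Consider the Lie superalgebra
\[
\fL\coloneqq\bigoplus_{d\in\Z}\sH_d\otimes\g t^{-d}\quad\text{with subalgebras}\quad\fL_\pm\coloneqq\bigoplus_{\alpha>0}\sH_{\mp\deg\alpha}\otimes\hat\g_{\pm\alpha}.
\]
It has an even invariant form, which identifies $\fL_-$ with the graded dual of $\fL_+$. Both subalgebras act on $M$ through the projection $H^*(X)\to H^0(X)$.

Hence $\Lambda\fL_-\otimes M$, with the exterior algebra taken in the super sense, carries the Chevalley-Eilenberg boundary $\partial$ of $\fL_-$ and the coboundary $\partial^*$ of $\fL_+$. We give an exterior factor coming from $H^i(X)$ the cohomological degree $i-1$. Then both operators raise this degree by one, and they change the number of exterior factors by $-1$ and $1$. Rescaling by these two gradings shows that $\partial$ and $\partial^*$ can be multiplied by arbitrary nonzero constants without changing the isomorphism class of the complex. We use this freely.

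Now let $M$ be a tensor product of highest-weight modules, with total highest weight $\lambda$. A subscript $\beta$ denotes the subspace of weight $\lambda-\beta$. Put
\[
\beta_\Delta\coloneqq\bar\lambda+2\rho+\Delta\delta.
\]

\begin{lem}\label{lem:CE}
Assume \eqref{eq:level}. After lowering its cohomological degree by $|R_+|$, the complex $C_\h(\cS_X\otimes M^{(n)})_\Delta$ is isomorphic to $(\Lambda\fL_-\otimes M)_{\beta_\Delta}$ with the differential $\partial+\partial^*$.
\end{lem}

\begin{proof}
We label the oscillators by elements of $\fL$:
\[
1\otimes xt^{ni}\mapsto b(xt^i),\qquad\omega\otimes xt^{ni}\mapsto c(xt^i),\qquad\xi\otimes xt^{-d-ni}\mapsto(\xi\otimes x)_{-i-1/2}.
\]
After multiplying the $\beta\gamma$-modes by the ghost parity, they satisfy the relations of the Clifford superalgebra of $\fL$.

The part of $Q$ that does not act on $M$ is the cubic element attached to the invariant form $([\cdot,\cdot],\cdot)$ on $\fL$. Indeed, this form only has components on $H^0\times H^0\times H^2$ and on $H^0\times H^1\times H^1$. These give the $ccb$-term and the coupling of $c$ to the $\beta\gamma$-currents. Their relative normalisation is correct because, for both operators, the bracket with $b(x)$ acts on all oscillators by the adjoint action.

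Apply $\prod_{\alpha\in R_+}c(e_\alpha)$ to the vacuum. The resulting vector has $\h$-weight $2\rho$ and cohomological degree $|R_+|$. It is killed by $\fL_+$ and $b(\h)$. So the joint kernel of $b(\h)$ is $\Lambda\fL_-\otimes M$, and its $\h$-invariant part of degree $\Delta$ is the stated weight space.

On this subspace, the terms of $Q$ containing $b(\h)$ vanish. So does the sum of the terms containing $c(\h)$, since it is proportional to the total $\h$-weight. Each remaining term is a product of operators of nonzero weights adding up to zero. Thus no two of its oscillators contract, and there is no ordering ambiguity.

The cubic terms with two factors from $\fL_+$ act as the coderivation extending the bracket of $\fL_-$. Those with two factors from $\fL_-$ act as the derivation extending the transposed bracket of $\fL_+$. Adding the terms that act on $M$ through $\n_-$ and $\n_+$, respectively, we obtain $\partial$ and $\partial^*$ up to nonzero constants.
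\end{proof}

\section{Intersection Cohomology of Arrangements}\label{sec:arr}

Let $Y$ be a smooth connected quasi-projective variety of dimension $m$. An \emph{arrangement} is a finite set of smooth connected closed hypersurfaces $D\subset Y$ such that those through any given point are distinct linear hyperplanes in suitable holomorphic coordinates.

A \emph{stratum} is $Y$ or a connected component of an intersection of such hypersurfaces. Strata are smooth and closed. We write $T\lessdot S$ if $T$ is a stratum of codimension one in $S$.

Let $\iota\colon U\to Y$ be the complement of the arrangement, and let $\varphi$ be an invertible regular function on $U$. Pull back along $\varphi$ the rank-one local system on $\C^\times$ over the field $\C(q)$ with monodromy $q$. We denote its intersection complex on $Y$ by $\IC(\varphi)$.

\subsection{Quivers}

Suppose that we are given vector spaces $V_S$ for all strata, and maps $u_{TS}\colon V_S\to V_T$ and $v_{ST}\colon V_T\to V_S$ for $T\lessdot S$. For $z\in Y$, let $u_z$ and $v_z$ be the sums of these maps, acting on $\bigoplus_{S\ni z}V_S$.

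\begin{defi}
These data form the \emph{quiver of $\varphi$} if $V_Y=\C$ and the following hold.
\begin{enumerate}[label=(Q\arabic*)]
\item For all $z$, we have $u_z^2=v_z^2=0$, and $u_zv_z+v_zu_z$ preserves each $V_S$.
\item For each hypersurface $D$, we have $v_{YD}u_{DY}=\ord_D\varphi$.
\item For $T\neq Y$, the images of the $u_{TS}$ span $V_T$, and the $v_{ST}$ have no common kernel.
\end{enumerate}
\end{defi}

\begin{lem}\label{lem:unique}
The quiver of $\varphi$ is unique up to a unique isomorphism that is the identity on $V_Y$. Moreover, $V_T$ and the maps between strata containing $T$ depend only on the arrangement near a general point of $T$ and on the orders of $\varphi$ there.
\end{lem}

\begin{proof}
We use induction on $\codim T$. By (Q3), $V_T$ is the image of the endomorphism of $\bigoplus_{S\gtrdot T}V_S$ with entries $v_{S'T}u_{TS}$, and $u$ and $v$ are the two factors of this endomorphism. So it suffices to determine these entries.

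For $S\neq S'$, condition (Q1) gives $v_{S'T}u_{TS}=-\sum_Pu_{S'P}v_{PS}$, which is known by induction. For $S=S'=Y$, we use (Q2). For $S=S'\neq Y$, the space $V_S$ is spanned by the images of the $u_{SP}$, and (Q1) gives
\[
v_{ST}u_{TS}u_{SP}=-\sum_{S''\neq S}v_{ST}u_{TS''}u_{S''P}.
\]
This reduces to the first case. Only strata containing $T$ were used.
\end{proof}

Consequently, a finite group $\Gamma$ of automorphisms of $Y$ that preserves the arrangement and $\varphi$ acts canonically on the quiver, trivially on $V_Y$. Also, the quiver of a product of arrangements is the tensor product of the quivers, with Koszul signs, since the latter satisfies (Q1)--(Q3).

\subsection{Linearisation}

For $T\lessdot S$, write $\res$ and $\gys$ for the restriction and Gysin maps between $H^*(S)$ and $H^*(T)$.

\begin{thm}\label{thm:lin}
Let $\Gamma$ be as above, and let $\chi$ be a character of $\Gamma$.
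\begin{enumerate}[label=(\alph*)]
\item The quiver of $\varphi$ exists.
\item If $\Gamma$ fixes $z\in Y$, then
\[
\sum_j(-1)^j\dim\mathcal{H}^j(\IC(\varphi))_z^\chi=\sum_l(-1)^l\dim\Bigl(\bigoplus_{S\ni z,\ \dim S=l}V_S\Bigr)^\chi.
\]
\item If $Y$ is projective, then $d'=\sum\res\otimes u$ and $d''=\sum\gys\otimes v$ are anticommuting differentials on $K^j\coloneqq\bigoplus_SH^{j+\dim S}(S)\otimes V_S$, and
\[
\dim_{\C(q)}H^j(Y,\IC(\varphi))^\chi=\dim_\C H^j(K,d'+d'')^\chi.
\]
\end{enumerate}
\end{thm}

\begin{proof}
We use mixed Hodge modules \cite{Sai90}, in particular the following facts. The functors $\gr^W_w$ are exact and take semisimple values. On a projective variety, the spectral sequence of the weight filtration degenerates at $E_2$ \cite[Proposition~2.15]{Sai90}. We work over $\Q$ and extend scalars at the end. All constructions are $\Gamma$-equivariant, so we omit $\chi$.

\smallskip

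\emph{Step 1: extension classes.} Put $\cE_S=\Q_S[\dim S]$. Call a mixed Hodge module $\cM$ \emph{adapted} if its composition factors are Tate twists of the $\cE_S$. For the underlying perverse sheaves we then have
\[
\gr^W_w\cM=\bigoplus_S\cE_S\otimes E_{S,w}(\cM).
\]
Here $E_{S,w}=0$ unless $w\equiv\dim S\pmod2$, and $E_S=\bigoplus_wE_{S,w}$ is an exact functor.

Strata intersect cleanly, so that
\begin{equation}\label{eq:hom}
\Hom(\cE_S,\cE_{S'}[i])=\bigoplus_ZH^{i-\codim_SZ-\codim_{S'}Z}(Z),
\end{equation}
where $Z$ runs over the components of $S\cap S'$. For $i=1$ and $S\neq S'$, this vanishes unless one stratum is a divisor in the other. In that case it is spanned by $\res$ or $\gys$.

The case $S=S'$ does not contribute to the extension class $\gr^W_w\cM\to\gr^W_{w-1}\cM[1]$, by parity. Hence this class has the form $\sum\res\otimes u+\sum\gys\otimes v$. The maps $u$ and $v$ between the spaces $E_S(\cM)$ are natural in $\cM$ and lower the weight by one.

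Two consecutive extension classes compose to zero. Restrict this relation to a small ball around $z$. There, a composite of two restriction maps, or of two Gysin maps, is nonzero and independent of the intermediate stratum. This gives $u_z^2=v_z^2=0$.

Next, let $S\neq S'$ have a common divisor $T$ in the ball. Then $\gys\circ\res$ through $T$ is nonzero. If $S$ and $S'$ are divisors in a stratum $P$, they meet transversally in $P$, and this composite equals $\res\circ\gys$ through $P$. So (Q1) holds.

\smallskip

\emph{Step 2: trivial coefficients.} Let $\cP^!_1=\iota_!\Q[m]$ and $\cP^*_1=R\iota_*\Q[m]$. They are perverse because $\iota$ is affine. For a hypersurface $D$ there is an exact sequence
\[
0\to\iota''_!\Q[m-1]\to\cP_1^!\to\iota'_!\Q[m]\to0,
\]
where $\iota'$ belongs to the arrangement with $D$ deleted and $\iota''$ to the arrangement induced on $D$. By induction, all composition factors of $\cP_1^!$ are untwisted $\cE_S$.

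Write $\nu_S=\codim S$. Then $F_S\coloneqq E_S(\cP_1^!)$ is concentrated in weight $m-\nu_S$. Dually, $F'_S\coloneqq E_S(\cP^*_1)$ is concentrated in weight $m+\nu_S$.

For $T\neq Y$, the images of the $u_{TS}$ span $F_T$. Suppose that a nonzero functional kills them, and put $w=\dim T$. Pushing out $\cP_1^!/W_{w-1}$ along the functional gives an extension of $\cP^!_1/W_w$ by $\cE_T$ that splits over $\gr^W_{w+1}$. By \eqref{eq:hom} we have $\Ext^1(\cP^!_1/W_{w+1},\cE_T)=0$, so the extension splits. But $\cP_1^!$ has no quotient supported outside $U$, a contradiction. Dually, the $v_{ST}$ have no common kernel on $F'_T$.

\smallskip

\emph{Step 3: the quiver.} Let $A=\Q[[\hbar]]$, and let $\cL$ be the pull-back along $\varphi$ of the free $A$-module of rank one with monodromy $e^\hbar$. The quotient $\cL/\hbar^\tau$ is the pull-back of the logarithm variation of mixed Hodge structure. Its graded pieces are $\Q(i)$ for $0\leq i<\tau$, and $\hbar$ is a morphism of weight $-2$.

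Let $\cP^!_\tau$ and $\cP^*_\tau$ be the two extensions of $(\cL/\hbar^\tau)[m]$ to $Y$. By exactness they are adapted, and
\[
E_S(\cP^!_\tau)=F_S\otimes A/\hbar^\tau,\qquad E_S(\cP^*_\tau)=F'_S\otimes A/\hbar^\tau.
\]
The canonical map $\cP^!_\tau\to\cP^*_\tau$ preserves weights and commutes with $\hbar$. So on $E_S$ it equals $\hbar^{\nu_S}\sigma_S$ for a map $\sigma_S\colon F_S\to F'_S$, which is independent of $\tau>m$.

Let $V_S$ be the image of $\sigma_S$, and let $\cI_\tau$ be the image of $\cP^!_\tau\to\cP^*_\tau$. Then
\begin{equation}\label{eq:image}
E_S(\cI_\tau)=V_S\otimes A/\hbar^{\tau-\nu_S},
\end{equation}
with $V_S$ in weight $m-\nu_S$. For weight reasons, the maps of Step~1 take the form $u$ and $\hbar v$ with maps $u,v$ between the $V_S$. For large $\tau$, Step~1 gives (Q1). Since $V_S$ is a quotient of $F_S$ and a subspace of $F'_S$, Step~2 gives (Q3).

Near a general point of a hypersurface $D$, our sheaves are described by their nearby and vanishing cycles together with the maps $\mathrm{can}$ and $\mathrm{var}$. On the graded pieces these induce $u$ and $\hbar v$, up to universal nonzero constants. The composite $\mathrm{var}\circ\mathrm{can}$ is the logarithm of the monodromy, namely $\hbar\ord_D\varphi$. So (Q2) holds after rescaling $v$ by one constant. This proves (a).

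\smallskip

\emph{Step 4: comparison.} We use perverse sheaves over $A$, which form a noetherian category \cite[Chapter~3]{Ach21}. The sheaves $\cP^!=\iota_!\cL[m]$ and $\cP^*=R\iota_*\cL[m]$ are perverse and torsion-free, with reductions $\cP_\tau^!$ and $\cP^*_\tau$. Let $\cI$ be the image of $\cP^!\to\cP^*$. It is torsion-free. After extending scalars to $\C((\hbar))$, it agrees with the base change of $\IC(\varphi)$ along $q\mapsto e^\hbar$.

The kernel of the surjection $\cI/\hbar^\tau\to\cI_\tau$ is isomorphic to the kernel of $\hbar^\tau$ on $\cP^*/\cI$, which stabilises for large $\tau$. Therefore
\begin{equation}\label{eq:growth}
\dim_\Q H^j(Y,\cI_\tau)=\tau\dim_{\C(q)}H^j(Y,\IC(\varphi))+O(1)\qquad\text{as }\tau\to\infty,
\end{equation}
and the same holds for stalks. The Euler characteristic of a stalk of $\cI_\tau$ can be read off from \eqref{eq:image}. Dividing by $\tau$ gives (b).

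Finally, let $Y$ be projective. The $E_1$-page of the weight spectral sequence of $\cI_\tau$ is
\[
\bigoplus_SH^*(S)\otimes V_S\otimes A/\hbar^{\tau-\nu_S}\quad\text{with differential}\quad d'+\hbar d''.
\]
For large $\tau$, this shows that $d'$ and $d''$ are anticommuting differentials. The page is a quotient of $K\otimes A/\hbar^\tau$ by a subcomplex of bounded dimension. By rescaling, all complexes $(K,d'+cd'')$ with $c\in\C^\times$ are isomorphic. So degeneration at $E_2$ gives
\[
\dim_\Q H^j(Y,\cI_\tau)=\tau\dim H^j(K,d'+d'')+O(1).
\]
Comparing with \eqref{eq:growth} proves (c).
\end{proof}

\section{Configuration Spaces}

Fix weights $\lambda_1,\ldots,\lambda_{r'}$ of $\hat\g$ and an integer $n\geq1$ such that all $n(\lambda_s,\alpha_i)$ are integers. Fix distinct points $o_1,\ldots,o_{r'}\in\Aff^1$.

A \emph{coloured set} is a finite set $J$ with a map to $I$. For $a\in J$, let $\alpha_a$ be the simple root of its colour. Put $\beta_J=\sum_a\alpha_a$ and $\deg J=\deg\beta_J$. Let $S_J$ be the group of colour-preserving permutations. We order $J$ by colour.

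On $(\Aff^1)^J$, consider the arrangement of all hypersurfaces $z_a=z_b$ and $z_a=o_s$, with the $S_J$-invariant function
\[
\varphi\coloneqq\prod_{a<b}(z_a-z_b)^{n(\alpha_a,\alpha_b)}\prod_{a,s}(z_a-o_s)^{-n(\lambda_s,\alpha_a)}.
\]
A stratum $S$ is a decomposition of $J$ into unordered nonempty \emph{free blocks} $B_1,\ldots,B_l$ and possibly empty \emph{marked blocks} $J_1,\ldots,J_{r'}$. The coordinates in a free block coincide, and those in $J_s$ equal $o_s$.

\subsection{The Quiver}\label{sec:quiver}

We describe the quiver of $\varphi$ in terms of Lie algebras, following \cite{SV91,KV06}. Let $G=(G_i)_{i\in I}$ be finite-dimensional vector spaces. Take the Lie algebra generated by $\hat\h$, by $G_i$ in weight $-\alpha_i$ and by $G_i^*$ in weight $\alpha_i$, with
\[
[e,f]=\delta_{ij}e(f)\alpha_i\qquad\text{for }e\in G_i^*,\ f\in G_j.
\]
Let $\hat\g(G)$ be its quotient by the largest ideal meeting $\hat\h$ trivially.

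Apart from the size of the Cartan subalgebra, this is the contragredient Lie algebra of a symmetric matrix. So it has a triangular decomposition, a nondegenerate invariant form and irreducible modules $L(\lambda;G)$ \cite[Chapters~1, 2 and~9]{Kac90}. For $G_i=\C$ we recover $\hat\g$ and $L(\lambda)$.

The invariant form gives a natural map from the free Lie algebra on $G$ to the graded dual of the free Lie algebra on $G^*$, and $\n_-(G)$ is its image. Likewise, $L(\lambda;G)$ is the image of the Shapovalov map between tensor algebras. Hence the weight spaces of both are polynomial functors of $G$. The bracket and the action of $\n_-(G)$ are natural, and so are the transposes of the bracket and the action of $\n_+(G)$.

We use \emph{polarisation} \cite[Chapter~I, Appendix~A]{Mac95} in the following form. Let $G_i$ have a basis $f_a$ indexed by the elements $a\in J$ of colour $i$. For a polynomial functor of multidegree $\beta_J$, the value at $(\C)_{i\in I}$ is naturally the space of $S_J$-invariants in the part of its value at $G$ that is multilinear in the $f_a$.

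For $B\subseteq J$, let $\n_B$ and $L(\lambda)_B$ be the parts that are multilinear in the $f_a$ with $a\in B$. The multilinear part of $\Lambda\n_-(G)\otimes\bigotimes_sL(\lambda_s;G)$ is the direct sum over all strata of
\[
V_S\coloneqq\n_{B_1}\wedge\cdots\wedge\n_{B_l}\otimes\bigotimes_sL(\lambda_s)_{J_s}.
\]
It carries the boundary $\partial$ of $\n_-(G)$ and the coboundary $\partial^*$ of $\n_+(G)$. Our signs are fixed by
\begin{gather*}
\partial(y\wedge y')=-[y,y'],\qquad\partial(y\otimes w)=-yw,\\
(\partial^*y)(x,x')=-(y,[x,x']),\qquad(\partial^*w)(x)=xw.
\end{gather*}

\begin{prop}\label{prop:quiver}
The spaces $V_S$ with $u=\partial$ and $v=n\partial^*$ form the quiver of $\varphi$. The canonical action of $S_J$ is the action permuting the $f_a$, twisted by $\sgn$.
\end{prop}

\begin{proof}
The operator $\partial$ merges two blocks and $\partial^*$ splits one. Both square to zero. Condition (Q3) holds because $\n_\pm(G)$ are generated by $G^*$ and $G$ and are dual to each other, and because the modules are irreducible.

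For (Q1), it remains to show that $\square=\partial\partial^*+\partial^*\partial$ has no components between distinct strata that meet. This is Kostant's computation \cite{Kos61}, which we recall.

The terms of $\square$ in which the merging and the splitting involve disjoint factors cancel. The terms that split a factor and merge the two pieces again preserve $V_S$. The terms that move a block from one marked point to another connect disjoint strata. What remains acts on a pair of factors $y\otimes w$ or $y\wedge y'$.

Let $y$, $y'$ and $w$ have weights $-\alpha$, $-\alpha'$ and $\mu$. We write subscripts $\pm$ and $0$ for components in the triangular decomposition. For $x\in\n_+(G)$, the contraction of $\partial^*y$ with $x$ is $[x,y]_-$. So the remaining terms on $y\otimes w$, evaluated at $x$, add up to
\[
\bigl(-[x,y]+[x,y]_++[x,y]_-\bigr)w=-[x,y]_0w=-(\alpha,\mu)(x,y)w.
\]
On $y\wedge y'$, evaluated at $x,x'\in\n_+(G)$, the term $\partial^*\partial$ gives
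\[
([x,x'],[y,y'])=([x,y],[x',y'])-([x',y],[x,y']).
\]
Decompose both pairings on the right. The four parts that pair $\n_+(G)$ with $\n_-(G)$ cancel against the remaining terms of $\partial\partial^*$. The Cartan parts give $(\alpha,\alpha')(y\wedge y')(x,x')$.

Thus the remaining terms act as the scalars $-(\alpha,\mu)$ and $(\alpha,\alpha')$, which proves (Q1). Applied to the generators $f_a$ and the highest-weight vectors, these formulae give (Q2).

The last assertion follows from Lemma~\ref{lem:unique}, because $S_J$ acts by $\sgn$ on the wedge product of all $f_a$, which spans the space attached to the open stratum.
\end{proof}

\subsection{The Projective Line}

From now on, assume that $\lambda=\sum_s\lambda_s$ has level $-2h^\vee$. Suppose that $\beta_J=\beta_\Delta$. Then
\[
(\beta_J-\lambda,\alpha_i)=(2\rho+2h^\vee\Lambda_0,\alpha_i)=(\alpha_i,\alpha_i).
\]
So $\varphi$ has degree zero in each variable, and it is invertible on the complement of the same arrangement in $(\PP^1)^J$. If there is no $J$ with $\beta_J=\beta_\Delta$, the complexes of Lemma~\ref{lem:CE} vanish in degree $\Delta$.

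\begin{thm}\label{thm:line}
If $\beta_J=\beta_\Delta$, then for all $j\in\Z$
\[
\dim H^{j+|R_+|}\Bigl(C_\h\bigl(\textstyle\bigotimes_sL(\lambda_s)\bigr)\Bigr)_\Delta=\dim H^j\bigl((\PP^1)^J,\IC(\varphi)\bigr)^\sgn.
\]
\end{thm}

\begin{proof}
A stratum with $l$ free blocks is isomorphic to $(\PP^1)^l$. By Proposition~\ref{prop:quiver} and the K\"unneth formula, the complex $K$ of Theorem~\ref{thm:lin} is the multilinear part of
\[
\Lambda\bigl(H^*(\PP^1)\otimes\n_-(G)\bigr)\otimes\bigotimes_sL(\lambda_s;G).
\]
Restriction to a diagonal is the cup product, and restriction to a marked point is the projection to $H^0$. The Gysin maps are the transposes of these two maps. So $d'$ and $d''$ are the boundary of $H^*(\PP^1)\otimes\n_-(G)$ and, up to the factor $n$, the coboundary of $H^*(\PP^1)\otimes\n_+(G)$. The cohomological degrees also agree.

By polarisation, $K^\sgn$ is the complex of Lemma~\ref{lem:CE} for the trivial cover of $\PP^1$. Now apply Theorem~\ref{thm:lin}(c).
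\end{proof}

\subsection{Galois Conjugation}\label{sec:galois}

We now specialise the weights. For $s\leq r$, let $\lambda_s=k_s\Lambda_0$, where $k_s=-h^\vee+h^\vee/p_s$ with $p_s\geq2$ coprime to $h^\vee r^\vee$. For $s>r$, let $\lambda_s$ have integer level, and let $\bar\lambda_s$ be dominant integral. Put $n=\lcm(p_1,\ldots,p_r)$ and $M=\bigotimes_{s>r}L(\lambda_s)$, and let $\ell$ be the level of $M$.

Let $X$ be the smooth projective curve
\[
\eta^n=\prod_{s\leq r}(z-o_s)^{-nr^\vee k_s},
\]
with $\mu_n$ acting on $\eta$. The inertia group over $o_s$ is $\mu_{p_s}$ for $s\leq r$, so $X$ is connected. There is no other ramification, since $\sum_{s\leq r}k_s=-2h^\vee-\ell$ is an integer. By the Riemann-Hurwitz formula,
\[
2g-2=n\Bigl(-2+\sum_{s\leq r}(1-1/p_s)\Bigr)=n\ell/h^\vee,
\]
which is \eqref{eq:level}. We choose a point $\tilde o_s\in X$ over each $o_s$.

Let $C=\Aff^1$, or let $C=\PP^1$ if $\beta_J=\beta_\Delta$. Let $\tilde C\subseteq X$ be the preimage of $C$, and let $\varpi\colon\tilde C^J\to C^J$ be the projection. The components of the preimages of our hypersurfaces form an arrangement on $\tilde C^J$, because the action of each inertia group is linear in a suitable local coordinate. We put $\tilde\varphi=\varphi\circ\varpi$.

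The group $\Gamma=\mu_n^J\rtimes S_J$ preserves these data. Define a character $\psi$ of $\mu_n^J$ by $\psi(\zeta)=\prod\zeta_a$, where $a$ runs over the elements of colour $0$. Let $\chi=\psi\cdot\sgn$, a character of $\Gamma$.

\begin{lem}\label{lem:galois}
The $\psi$-isotypic summand of $\varpi_*\IC(\tilde\varphi)$ is obtained, $S_J$-equivariantly, from $\IC(\varphi)$ by extending scalars along an automorphism $q\mapsto e^{\pm2\pi i/n}q$ of $\C(q)$. In particular, $\sgn$ has the same multiplicity in the cohomology groups of the two sheaves, and in their stalks at $S_J$-fixed points.
\end{lem}

\begin{proof}
All $(\alpha_a,\alpha_b)$ are integers, and so are all $(\lambda_s,\alpha_a)$ with $s>r$. Hence $\tilde\varphi=\Phi^n$ for the rational function
\[
\Phi=\prod_{a<b}(z_a-z_b)^{(\alpha_a,\alpha_b)}\prod_{a,\ s>r}(z_a-o_s)^{-(\lambda_s,\alpha_a)}\prod_{a\text{ of colour }0}\eta_a.
\]
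It is $S_J$-invariant, because the $(\alpha_i,\alpha_i)$ are even. Under $\mu_n^J$ it transforms by $\psi$.

Over $U$, the map $\varpi$ is a $\mu_n^J$-torsor. The function $\Phi$ maps it, compatibly with $\psi$, to the $\mu_n$-torsor of $n$-th roots of $\varphi$. So over $U$, the $\psi$-isotypic summand is the pull-back along $\varphi$ of the local system with monodromy $e^{\pm2\pi i/n}q$. Intersection complexes commute with finite direct images and with extension of scalars, which proves the claim.
\end{proof}

\subsection{Branch Points}

Call a stratum of $\tilde C^J$ \emph{ramified} if its image has a nonempty marked block $J_s$ with $s\leq r$. Near a general point of an unramified stratum $\tilde S$, the map $\varpi$ is \'etale. By Lemma~\ref{lem:unique}, we then have $V_{\tilde S}=V_{\varpi(\tilde S)}$. The maps between unramified strata are also those of Proposition~\ref{prop:quiver}.

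\begin{prop}\label{prop:branch}
The character $\chi$ does not occur in $\bigoplus H^*(\tilde S)\otimes V_{\tilde S}$, where $\tilde S$ runs over the ramified strata.
\end{prop}

\begin{proof}
Fix $s\leq r$ and write $p=p_s$. For a nonempty coloured set $B$, take $C=\Aff^1$, and let $N(B)$ be the space attached to the point $\tilde o=(\tilde o_s,\ldots,\tilde o_s)\in\tilde C^B$. It is a representation of $\Gamma_B=\mu_p^B\rtimes S_B$.

Suppose that a stratum $\tilde S$ of $\tilde C^J$ has the marked block $J_s=B$. After translating by $\mu_n^J$, its coordinates in $B$ equal $\tilde o_s$. Near a general point of $\tilde S$, the arrangement is a product, so that $V_{\tilde S}=V'\otimes N(B)$. The subgroup $\Gamma_B$ fixes $\tilde S$ pointwise and acts only on the factor $N(B)$. By Frobenius reciprocity, it therefore suffices to prove that $N(B)^\chi=0$.

We use induction on $|B|$. We apply Theorem~\ref{thm:lin}(b) at $\varpi(\tilde o)$ with the character $\sgn$ of $S_B$, and at $\tilde o$ with the character $\chi$ of $\Gamma_B$. By Lemma~\ref{lem:galois} and Frobenius reciprocity, the two Euler characteristics are equal.

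At $\varpi(\tilde o)$, Proposition~\ref{prop:quiver} and polarisation give the coefficient of $e^{-\beta_B}$ in
\begin{equation}\label{eq:down}
e^{-\lambda_s}\ch L(\lambda_s)\prod_{\alpha>0}(1-e^{-\alpha})^{\mult\alpha}.
\end{equation}

At $\tilde o$ there are three kinds of strata. The point $\tilde o$ itself contributes $\dim N(B)^\chi$. The strata whose marked block is a nonempty proper subset of $B$ contribute nothing, by induction and the argument above.

The remaining strata have only free blocks. Those over a given decomposition $B_1,\ldots,B_l$ form one orbit of $\mu_p^B$. The stabiliser is $\mu_p^l$, acting diagonally on each block, and it acts trivially on the quiver space. So the $\psi$-isotypic part is one copy of $\n_{B_1}\wedge\cdots\wedge\n_{B_l}$ if $p$ divides every $\deg B_i$, and it is zero otherwise. By polarisation, these strata contribute the coefficient of $e^{-\beta_B}$ in
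\begin{equation}\label{eq:up}
\prod_{\alpha>0,\ p\mid\deg\alpha}(1-e^{-\alpha})^{\mult\alpha}.
\end{equation}
By \eqref{eq:KW}, the series \eqref{eq:down} and \eqref{eq:up} coincide. Hence $N(B)^\chi=0$.
\end{proof}

\subsection{Cyclic Covers}

\begin{thm}\label{thm:cover}
In the setting of Section~\ref{sec:galois}, we have for all $j$ and $\Delta$
\[
\dim\HB^j\bigl(L_{k_1}(\g)\otimes\cdots\otimes L_{k_r}(\g)\otimes M\bigr)_\Delta=\dim\HB^j\bigl(\cS_X\otimes M^{(n)}\bigr)_\Delta.
\]
\end{thm}

\begin{proof}
By Lemma~\ref{lem:cartan}, passing to $C_\h$ multiplies both Poincar\'e polynomials by that of $\mathcal{B}$. So it suffices to compare the complexes $C_\h$. The weight $\beta_\Delta$ is the same on both sides, and we may assume that it equals $\beta_J$ for a coloured set $J$.

Let $\tilde K$ be the complex of Theorem~\ref{thm:lin}(c) for $X^J$ and $\tilde\varphi$. By Theorem~\ref{thm:line} and Lemma~\ref{lem:galois}, the cohomology of $C_\h$ for the left-hand side has the same dimensions as that of $\tilde K^\chi$, up to the shift by $|R_+|$. By Proposition~\ref{prop:branch}, only unramified strata contribute to $\tilde K^\chi$.

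Let $S$ be a stratum of $(\PP^1)^J$ with free blocks $B_1,\ldots,B_l$ and with $J_s=\emptyset$ for $s\leq r$. The strata over $S$ form one orbit of $\mu_n^J$. Let $\tilde S_0\cong X^l$ be the one on which the coordinates in each free block coincide and those in $J_s$ equal $\tilde o_s$. Its stabiliser is $\mu_n^l$, which acts trivially on $V_S$. Taking the component on $\tilde S_0$ therefore identifies the $\psi$-isotypic part of this orbit with
\[
\sH_{\deg B_1}\otimes\cdots\otimes\sH_{\deg B_l}\otimes V_S.
\]
These identifications are $S_J$-equivariant. By polarisation, they give
\[
\tilde K^\chi\cong(\Lambda\fL_-\otimes M)_{\beta_\Delta}.
\]

It remains to identify the differentials. Let $T\lessdot S$ be two such strata. The only stratum over $S$ that contains $\tilde T_0$ is $\tilde S_0$. So $d'$ is given by the cup product and the projection to $H^0(X)$, tensored with $u$. That is, $d'=\partial$.

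On the other hand, $\tilde S_0$ contains $n$ strata over $T$. They are the translates of $\tilde T_0$ by the group $\mu_n$ acting on the block that is split off. Summing over them gives $n$ times the isotypic projection of the Gysin map. This projection is the transpose of the cup product on the corresponding spaces $\sH_{-d}$, or of their projection to $H^0(X)$. So $d''$ is a fixed nonzero multiple of $\partial^*$.

By Lemma~\ref{lem:CE}, the complex $\tilde K^\chi$ is thus isomorphic to $C_\h(\cS_X\otimes M^{(n)})_\Delta$, with the same shift.
\end{proof}

\section{Special Cases}

\subsection{Elliptic Case \texorpdfstring{$g=1$}{g=1}}

\begin{thm}\label{thm:elliptic}
Let $n\in\{2,3,4,6\}$ be coprime to $h^\vee r^\vee$. There is a vector-space isomorphism $\V(\T_\g)\overset{\sim}{\longrightarrow}\V(\T_{(n,\g)})$ that preserves the cohomological degree and sends vectors of $L_0$-weight $k$ and $h_0$-weight $f$ to vectors of $L_0$-weight $nk+(n/2-1)f$.
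\end{thm}

\begin{proof}
Apply Theorem~\ref{thm:cover} with $(p_s)$ as in \eqref{eq:four} and $M=\C$. On the left-hand side, $\Delta$ is the $L_0$-weight.

The curve $X$ has genus one. Since some $p_s$ equals $n$, the group $\mu_n$ has a fixed point. So it acts on $H^{1,0}(X)$ by a faithful character. The only units modulo $n$ are $\pm1$. Hence $H^1(X)$ has a symplectic basis $\xi_-\in\sH_1$ and $\xi_+\in\sH_{n-1}$, and $\cS_X=\cS(\C^2\otimes\g)$.

The mode $(\xi_\pm\otimes x)_{-i-1/2}$ has degree $n(i+1/2)\pm(n/2-1)$. The degree of a ghost mode is $n$ times its conformal weight. So on the right-hand side, $\Delta=nL_0+(n/2-1)h_0$.
\end{proof}

\subsection{Rational Case \texorpdfstring{$g=0$}{g=0}}

Let $\g=\sl_N$ with $N\geq3$ odd. Let $\cS_N$ be the $\beta\gamma$-system of the standard representation and its dual, which has level $-1$. The algebra $\HB(\cS_N^{\otimes2N})$ belongs to $\SU(N)$ gauge theory with $2N$ flavours. Let $J_0$ be the flavour charge $\operatorname{diag}(-1,\ldots,-1,1,\ldots,1)$, with $N$ entries of each sign.

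\begin{cor}\label{cor:sqcd}
There is a vector-space isomorphism
\[
\HB\bigl(\cS_N^{\otimes2N}\bigr)\overset{\sim}{\longrightarrow}\HB\bigl(L_{-N/2}(\sl_N)^{\otimes2}\otimes\cS_N^{\otimes N}\bigr)
\]
that preserves the cohomological degree and carries $2L_0+J_0/2$ to $L_0$.
\end{cor}

\begin{proof}
For $N\geq3$, the $\hat\sl_N$-module $\cS_N$ is a direct sum of irreducible highest-weight modules with finite-dimensional top spaces \cite{AP14}. Theorem~\ref{thm:cover} is additive in $M$ and compatible with shifts of the grading. So it applies to $p_1=p_2=2$ and $M=\cS_N^{\otimes N}$, graded by $L_0$. The curve $X$ has genus zero, so that $\cS_X=\C$.

Under $\sl_N[t^{\pm2}]$, the modes of $\cS_N$ split into two commuting $\beta\gamma$-systems. They are formed by $\beta_{-1/2-2i},\gamma_{-3/2-2i}$ and by $\beta_{-3/2-2i},\gamma_{-1/2-2i}$ for $i\in\Z$. Hence $M^{(2)}\cong\cS_N^{\otimes2N}$, and $\Delta=2L_0+J_0/2$.
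\end{proof}

\section{Outlook: Vertex Algebra Structures}

The field automorphism in Lemma~\ref{lem:galois} exchanges two different formal neighbourhoods of the parameter $q$. This is why our argument gives no relation between the operator products on the two sides. For $(n,N)=(3,2)$, the isomorphism of \cite{BN22} does respect a basis of normally ordered monomials.

\begin{prob}
Can the isomorphism in Theorem~\ref{thm:elliptic} be chosen to be compatible with bases of normally ordered monomials?
\end{prob}

If we take as given that $\V(\T_{\sl_2})$ is the simple small $\mathcal{N}=4$ algebra at $c=-9$, then Theorem~\ref{thm:elliptic} and \cite{BN22} show that $\V(\T_{(3,2)})$ has the character and the supercharacter of the doublet $\mathcal{A}^{(6)}$. This supports the identification proposed in \cite{BN16}, but we have not proved an isomorphism of vertex algebras. The doublet is $C_2$-cofinite, which suggests the following.

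\begin{prob}
Are all $\V(\T_{(n,\g)})$ $C_2$-cofinite, and can their irreducible modules be obtained from Theorem~\ref{thm:line} by inserting other admissible weights?
\end{prob}

\begin{thebibliography}{BLLPRR15}

\bibitem[Ach21]{Ach21} P.~N. Achar, \emph{Perverse sheaves and applications to representation theory}, Math. Surveys Monogr. 258, Amer. Math. Soc., 2021.

\bibitem[AM25]{AM25} D.~Adamovi\'c and S.~M\"oller, \emph{Character identities between affine and Virasoro vertex operator algebra modules}, arXiv preprint, 2025.

\bibitem[AP14]{AP14} D.~Adamovi\'c and O.~Per\v{s}e, \emph{Fusion rules and complete reducibility of certain modules for affine Lie algebras}, J. Algebra Appl. 13 (2014), 1350062.

\bibitem[BB93]{BB93} A.~Beilinson and J.~Bernstein, \emph{A proof of Jantzen conjectures}, Adv. Soviet Math. 16 (1993), 1--50.

\bibitem[BFS98]{BFS98} R.~Bezrukavnikov, M.~Finkelberg and V.~Schechtman, \emph{Factorizable sheaves and quantum groups}, Lecture Notes in Math. 1691, Springer, 1998.

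\bibitem[BLLPRR15]{BLLPRR15} C.~Beem, M.~Lemos, P.~Liendo, W.~Peelaers, L.~Rastelli and B.~C. van Rees, \emph{Infinite chiral symmetry in four dimensions}, Comm. Math. Phys. 336 (2015), 1359--1433.

\bibitem[BN16]{BN16} M.~Buican and T.~Nishinaka, \emph{Conformal manifolds in four dimensions and chiral algebras}, J. Phys. A 49 (2016), 465401.

\bibitem[BN22]{BN22} M.~Buican and T.~Nishinaka, \emph{$\mathcal{N}=4$ SYM, Argyres-Douglas theories, and an exact graded vector space isomorphism}, JHEP 04 (2022), 028.

\bibitem[ESV92]{ESV92} H.~Esnault, V.~Schechtman and E.~Viehweg, \emph{Cohomology of local systems on the complement of hyperplanes}, Invent. Math. 109 (1992), 557--561.

\bibitem[FGZ86]{FGZ86} I.~B. Frenkel, H.~Garland and G.~J. Zuckerman, \emph{Semi-infinite cohomology and string theory}, Proc. Nat. Acad. Sci. USA 83 (1986), 8442--8446.

\bibitem[GL91]{GL91} M.~Green and R.~Lazarsfeld, \emph{Higher obstructions to deforming cohomology groups of line bundles}, J. Amer. Math. Soc. 4 (1991), 87--103.

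\bibitem[Jia26]{Jia26} H.~Jiang, \emph{Infinite index identities for Argyres-Douglas theories and graded vector space isomorphisms for VOAs}, arXiv:2611.18198.

\bibitem[Kac90]{Kac90} V.~G. Kac, \emph{Infinite-dimensional Lie algebras}, third edition, Cambridge Univ. Press, 1990.

\bibitem[KLS21]{KLS21} M.~J. Kang, C.~Lawrie and J.~Song, \emph{Infinitely many 4d $\mathcal{N}=2$ SCFTs with $a=c$ and beyond}, Phys. Rev. D 104 (2021), 105005.

\bibitem[Kos61]{Kos61} B.~Kostant, \emph{Lie algebra cohomology and the generalized Borel-Weil theorem}, Ann. of Math. 74 (1961), 329--387.

\bibitem[KV06]{KV06} S.~Khoroshkin and A.~Varchenko, \emph{Quiver $D$-modules and homology of local systems over an arrangement of hyperplanes}, Int. Math. Res. Pap. (2006), arXiv:math/0510451.

\bibitem[KW17]{KW17} V.~G. Kac and M.~Wakimoto, \emph{A remark on boundary level admissible representations}, C. R. Math. Acad. Sci. Paris 355 (2017), 128--132.

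\bibitem[Mac95]{Mac95} I.~G. Macdonald, \emph{Symmetric functions and Hall polynomials}, second edition, Oxford Univ. Press, 1995.

\bibitem[Sai90]{Sai90} M.~Saito, \emph{Mixed Hodge modules}, Publ. Res. Inst. Math. Sci. 26 (1990), 221--333.

\bibitem[SV91]{SV91} V.~Schechtman and A.~Varchenko, \emph{Arrangements of hyperplanes and Lie algebra homology}, Invent. Math. 106 (1991), 139--194.

\bibitem[SXY17]{SXY17} J.~Song, D.~Xie and W.~Yan, \emph{Vertex operator algebras of Argyres-Douglas theories from M5-branes}, JHEP 12 (2017), 123.

\bibitem[Yos26]{Yos26} Y.~Yoshida, \emph{SCFT/VOA correspondence and R-twisted reductions of $(A_2,D_{3n-2})$ Argyres-Douglas theories}, arXiv:2609.04099.

\end{thebibliography}

\end{document}
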